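# Homogeneous 2-nondegenerate CR-manifolds of CR-dimension 2 in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fels and Kaup classified the locally homogeneous 2-nondegenerate CR-manifolds of CR-dimension 2 and codimension 1. We extend the classification to every codimension. The minimal germs are given by five types of Lie algebra presentations, and each germ has a unique canonical presentation. We deduce irredundant lists in dimensions 6 and 7, and in every dimension for germs of slowest bracket growth. We also obtain the sharp bound for the dimension of the symmetry algebra.

## 1. Introduction

This paper concerns real-analytic CR-manifolds that are locally homogeneous and 2-nondegenerate, and whose CR-dimension has the least possible value, 2. Let $\mathcal C_n$ be the class of minimal germs $(M,o)$ of this kind with $\dim M=n+2$. Such a germ is generic in $\mathbb C^n$. A non-minimal germ is the product of a minimal one with some $\mathbb R^j$ (Section 2).

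The basic examples are the tubes $\Sigma+i\mathbb R^n$ over the following surfaces, where $r>0$ and $t\in\mathbb R$.

1. $\Sigma=\{r(1,t,\dots,t^{n-1})\}$.
2. $\Sigma=\{re^{t\varphi}v\}$, where $v$ is a cyclic vector of $\varphi\in\mathrm{End}(\mathbb R^n)$ and the eigenvalues of $\varphi$ are not in arithmetic progression. Here $\varphi$ is taken up to conjugation and up to $\varphi\mapsto\mu\varphi+\nu$ with real $\mu\neq0$, $\nu$.
3. $\Sigma=\{c(t)+rc'(t)\}$, where $c(t)=(t,t^2,\dots,t^n)$.

The main theorem of Fels and Kaup [FK, Theorem II] says that these tubes exhaust $\mathcal C_3$. They ask whether there are other germs for $n>3$.

Later classifications of degenerate homogeneous structures have mostly treated hypersurfaces, see Sykes [Sy] and Kruglikov–Santi [KS]. In higher codimension, Gregorovič [Gr] classified the maximally symmetric 2-nondegenerate models with simple automorphism group. His list contains a germ $\mathcal G\in\mathcal C_5$ whose symmetry algebra is the split form $\mathfrak g_2$, so one further example was available. Kruglikov [Kr] treats symmetry bounds and maximally symmetric models in CR-dimension 1. We know of no earlier classification of $\mathcal C_n$ for any $n\ge4$. **From now on $n\ge4$.**

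A *model* is a real Lie algebra $\mathfrak g$ with generators $s,e,x$ (types I–III) or $s,e,x,f$ (types IV, V). The generators satisfy
$$[s,e]=e,\qquad [s,x]=ax$$
and the relations in one row of the table. We require $\dim\mathfrak g=n+2$ in types I–III and $\dim\mathfrak g=n+3$ in types IV, V.

| type | $a$ | $[e,[e,x]]$ | further relations | $\mathfrak r\subset\mathfrak g^{\mathbb C}$ is spanned by |
|---|---|---|---|---|
| I$_a$ | any real number | $0$ | | $s,\ x$ |
| II | $1$ | $0$ | | $s,\ x+ie$ |
| III | $-1$ | $-2e$ | | $s,\ x$ |
| IV | $-1/2$ | $0$ | $(e,2s,f)$ is an $\mathfrak{sl}_2$-triple, $[f,x]=0$ | $s,\ x,\ f$ |
| V$_k$, $k=3,4,\dots$ | $-2/k$ | $0$ | $(x,-ks,f)$ is an $\mathfrak{sl}_2$-triple, $[f,e]=0$ | $s,\ x,\ f$ |

**Theorem I.** *For every model, the pair $(\mathfrak g,\ \exp(i\,\mathrm{ad}\,e)\,\mathfrak r)$ is an effective CR-algebra, and its germ $(M,o)$ belongs to $\mathcal C_n$.*

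Two models are *similar* if an isomorphism carries $s,e,\mathfrak r$ to $s',e',\mathfrak r'$. A model is *complete* if $\mathfrak g=\mathfrak{hol}(M,o)$. A model of type I is *graded* if the subalgebra generated by $e,x$ is bigraded by the degrees in $e$ and $x$. The complete models and the graded models of type I$_0$ are called *canonical*. Our main result is the following.

**Theorem II.** *Every germ in $\mathcal C_n$ is the germ of a canonical model, and this model is unique up to similarity. Moreover $\dim\mathfrak{hol}(M,o)\le\dim M+2$, with the single exception of $\mathcal G$.*

The tubes (1) attain the bound. Proposition 7.1 describes the non-canonical models of every germ other than $\mathcal G$.

In high dimension the classification is thus by generators and relations, and we do not enumerate all models. They are very numerous: every finite-dimensional real Lie algebra embeds in a complete one (Remark 7.2). We do enumerate them for $n\le5$. We also enumerate, for every $n$, the *filiform* germs. These are the germs for which each step of the flag $H^1=HM$, $H^{j+1}=H^j+[HM,H^j]$ raises the rank by one until $TM$ is reached. The following germs, defined in Section 4, appear. Here $S^m$ is the irreducible $\mathfrak{sl}_2$-module of dimension $m+1$.

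| germ | $\mathfrak{hol}(M,o)$ | $n$ |
|---|---|---|
| (4a) | $\mathfrak{gl}_2\ltimes S^{n-3}$ | all $n$ |
| (4b) | $\mathfrak{gl}_2\ltimes\mathfrak{heis}(S^{n-4})$ | odd $n$ |
| (4c) | $\mathfrak{gl}_2\ltimes$ (free 3-step nilpotent algebra on $S^1$) | $7$ |
| (5) | $\mathfrak{sl}(3,\mathbb R),\ \mathfrak{su}(1,2),\ \mathfrak{sp}(4,\mathbb R),\ \mathfrak g_2$ | $5,\ 5,\ 7,\ 11$ |
| (6) $=\mathcal G$ | $\mathfrak g_2$ | $5$ |
| (7), (8) | solvable of dimension 7 (two one-parameter families) | $5$ |

**Theorem III.** *The filiform germs in $\mathcal C_n$ are exactly (1)–(5). Every germ in $\mathcal C_4$ is filiform, and the non-filiform germs in $\mathcal C_5$ are exactly (6)–(8). All these germs are pairwise inequivalent, and their symmetry algebras are as listed.*

In dimension 6 the CR-dimension is automatically 2. Together with [FK] we therefore obtain:

**Classification.** *Every locally homogeneous 2-nondegenerate real-analytic CR-manifold of dimension 6 is locally CR-equivalent to exactly one of the following:*

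- *$M'\times\mathbb R$, where $M'\subset\mathbb C^3$ is one of the tubes (1)–(3);*
- *one of the tubes (1)–(3) in $\mathbb C^4$;*
- *the manifold (4a) with $n=4$, which is not locally equivalent to any tube.*

The proof in [FK] goes through the possible Levi factors and uses the dimension bound throughout. We work instead with generators. A complex inner automorphism moves the complex isotropy subalgebra to a position where it is real, except in type II. A filtration in the manner of Tanaka and Weisfeiler [Ta, We] then shows that the isotropy is small.

In effect this replaces the CR-structure by a real family of curves tangent to a rank 2 distribution. For a related link with third order ODEs in dimension 5, see Merker–Nurowski [MN]. Several of our algebras are classical in that setting. Those in (4a), as well as $\mathfrak{sl}_3$ and $\mathfrak{sp}_4$, are symmetry algebras of scalar ODEs [Ol]. Those in (8) are Cartan's 7-dimensional symmetry algebras of $(2,3,5)$-distributions, see [Th].

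Part 1 proves Theorem I and constructs the examples. In Part 2, Sections 5–7 prove Theorem II, and Sections 8 and 9 prove Theorem III.

# PART 1: Models and examples

## 2. Preliminaries

We recall the dictionary between germs and CR-algebras from [Fe] and [FK, §§2, 9].

A CR-algebra $(\mathfrak g,\mathfrak q)$ consists of a finite-dimensional real Lie algebra and a complex subalgebra of $\mathfrak g^{\mathbb C}$. It defines a locally homogeneous germ with isotropy algebra $\mathfrak g_o=\mathfrak g\cap\mathfrak q$. It is *effective* if $\mathfrak g_o$ contains no nonzero ideal of $\mathfrak g$, and then $\mathfrak g\subset\mathfrak{hol}(M,o)$. A subalgebra $\mathfrak g'$ with $\mathfrak g'+\mathfrak g_o=\mathfrak g$, equipped with $\mathfrak q\cap\mathfrak g'^{\mathbb C}$, defines the same germ. For germs in $\mathcal C_n$ the algebra $\mathfrak{hol}(M,o)$ has finite dimension. Two such germs are equivalent if and only if the CR-algebras formed with their full symmetry algebras are isomorphic.

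Let $\sigma$ be the conjugation of $\mathfrak g^{\mathbb C}$, and put
$$\mathfrak H=\mathfrak g\cap(\mathfrak q+\sigma\mathfrak q),\qquad \mathfrak F=\{v\in\mathfrak H:[v,\mathfrak H]\subset\mathfrak H\},\qquad \mathfrak k=\mathfrak q\cap\mathfrak F^{\mathbb C}.$$
Then $\mathfrak H/\mathfrak g_o$ is the holomorphic tangent space and $\mathfrak F/\mathfrak g_o$ is the Levi kernel. The space $\mathfrak F$ is a subalgebra, and $\mathfrak F^{\mathbb C}=\mathfrak k+\sigma\mathfrak k$. The germ lies in $\mathcal C_n$ if and only if $\mathfrak H$ generates $\mathfrak g$ and
$$\dim\mathfrak g/\mathfrak F=n,\qquad \dim\mathfrak q/\mathfrak k=\dim\mathfrak k/(\mathfrak q\cap\sigma\mathfrak q)=1,\qquad[\sigma\mathfrak k,\mathfrak q]\not\subset\sigma\mathfrak k+\mathfrak q. \tag{2.1}$$

In that case $D=\mathfrak H/\mathfrak F$ is a real plane with a representation $\rho$ of $\mathfrak F$. The image of $\mathfrak q$ in $D^{\mathbb C}$ is a non-real line $L$. By (2.1), *the hyperplane $\mathfrak k\subset\mathfrak F^{\mathbb C}$ is exactly the stabilizer of $L$.* The flag $H^j$ corresponds to $\mathfrak H^1=\mathfrak H$, $\mathfrak H^{j+1}=\mathfrak H^j+[\mathfrak H,\mathfrak H^j]$.

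Suppose that a locally homogeneous germ is not minimal. Let $O$ be the local orbit of the subalgebra generated by $\mathfrak H$, and let $\xi_1,\dots,\xi_j$ be a basis of a complement of that subalgebra. Then $O$ is minimal, and $(p,t)\mapsto\exp(\sum t_l\xi_l)p$ is a local CR-equivalence $O\times\mathbb R^j\to M$.

We write $\langle\cdots\rangle$ for the linear span. Unless stated otherwise, $\mathfrak{sl}_2$ and $\mathfrak{gl}_2$ are real. An $\mathfrak{sl}_2$-triple $(e,h,f)$ satisfies $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. Besides $\mathfrak{sl}_2$-theory and Serre's presentations, we use three standard facts about finite-dimensional Lie algebras [Bo, Ch. VIII, §11].

- If $[u,v]=\lambda v$ with $\lambda\ne0$, then $\mathrm{ad}\,v$ is nilpotent.
- (Morozov's lemma.) If $[h,e]=2e\neq0$ and $h\in[e,\mathfrak g]$, then $e,h$ extend to a unique $\mathfrak{sl}_2$-triple.
- In a complex simple Lie algebra $\mathfrak s$, the dimension of the centralizer of an element exceeds the rank by an even number $\ge0$. The nilpotent elements $x$ with excess $0$ are called *principal*. They are all conjugate, and the centralizer of such an $x$ lies in $[x,\mathfrak s]$.

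## 3. CR-manifolds associated with a model

**3.1 Lemma.** *Let $\mathfrak F\subset\mathfrak H\subsetneq\mathfrak g$, where $\mathfrak F$ is a subalgebra of codimension $n$, $[\mathfrak F,\mathfrak H]\subset\mathfrak H$, and $\mathfrak H$ generates $\mathfrak g$. Let $s,e\in\mathfrak F$ and $x\in\mathfrak H$. Assume that $x$ and $y=[e,x]$ give a basis of $D=\mathfrak H/\mathfrak F$ in which $\rho(s)=\mathrm{diag}(a,a+1)$ and $\rho(e)y=0$. Let $\mathfrak r\subset\mathfrak H^{\mathbb C}$ be a subalgebra with image $\mathbb Cx$ in $D^{\mathbb C}$, such that $\mathfrak r\cap\mathfrak F^{\mathbb C}$ is the stabilizer of this line.*

*Then $\mathfrak q=\exp(i\,\mathrm{ad}\,e)\mathfrak r$ defines a germ in $\mathcal C_n$. The spaces $\mathfrak F,\mathfrak H$ are those of Section 2, and $\mathfrak F=\langle s,e\rangle\oplus\mathfrak g_o$.*

*Proof.* The image of $\mathfrak q$ in $D^{\mathbb C}$ is $L=\mathbb C(x+iy)$, and $\mathfrak q\cap\mathfrak F^{\mathbb C}$ is the stabilizer of $L$. This stabilizer is a hyperplane which meets $\langle s,e\rangle^{\mathbb C}$ in $\mathbb C(s-ie)$. Hence $\mathfrak q+\sigma\mathfrak q=\mathfrak H^{\mathbb C}$ and $\mathfrak F=\langle s,e\rangle\oplus\mathfrak g_o$.

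Since $\mathfrak H$ is not a subalgebra, $[x,y]\notin\mathfrak H$. So $\mathfrak F$ is the normalizer of $\mathfrak H$ in $\mathfrak H$. Finally, $s+ie\in\sigma\mathfrak k$ does not stabilize $L$. This gives (2.1). ∎

*Proof of Theorem I.* Put $y=[e,x]$. Let $\mathfrak F$ be spanned by $s,e$ and, if present, $f$, and let $\mathfrak H=\mathfrak F+\langle x,y\rangle$. The relations give $[s,y]=(a+1)y$ and $[e,y]\in\mathfrak F$. They also give $[f,y]=x$ in type IV and $[f,y]=-ke$ in type V. Thus $\mathfrak F$ is a subalgebra which normalizes $\mathfrak H$.

For reasons of dimension $\mathfrak H\ne\mathfrak g$. So $\mathfrak H$ is not a subalgebra, which forces $\dim\mathfrak H/\mathfrak F=2$. The elements $s,e,f$ are independent, being eigenvectors of $\mathrm{ad}\,s$ for distinct eigenvalues. Hence Lemma 3.1 applies.

In types I–III we get $\mathfrak g_o=0$. In type IV, $\mathfrak g_o$ is a line in $\mathfrak F\cong\mathfrak{sl}_2$, and in type V it is $\mathbb Rf$. Neither line is an ideal. ∎

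Call a finite-dimensional graded real Lie algebra $\mathfrak n=\bigoplus\mathfrak n_j$ *admissible* if the following hold:

- its negative part $\mathfrak n_-$ has dimension $n+1$ and is generated by $\mathfrak n_{-1}=\langle e_1,e_2\rangle$, with $[e_1,[e_1,e_2]]=0$;
- no nonzero element of $\mathfrak n_{\ge0}$ commutes with $\mathfrak n_{-1}$;
- $\mathfrak n_0$ acts diagonally in the basis $e_1,e_2$.

Thus $\mathfrak n_0$ is contained in the space $\mathfrak d$ of diagonal matrices $t=(\alpha_1(t),\alpha_2(t))$. Put $\delta=(1,1)$.

If $\mathfrak n_0=\mathfrak d$, then Lemma 3.1 applies with $s=(1,0)$, $e=e_1$, $x=e_2$ and
$$\mathfrak F=\mathbb Re_1+\mathfrak n_{\ge0},\qquad\mathfrak H=\mathfrak n_{\ge-2},\qquad\mathfrak r=(\mathbb Re_2+\mathfrak n_{\ge0})^{\mathbb C}.$$
We denote the resulting germ by $M(\mathfrak n)$. The CR-algebra is effective. Indeed, an ideal contained in $\mathfrak F$ lies in $\ker\rho\subset\mathfrak n_{\ge0}$, and so vanishes by the second condition.

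**3.2 Lemma.** *Let $\mathfrak n$ be admissible with $\mathfrak n_0=\mathfrak d$. Let $\mathfrak g\subset\mathfrak n$ be a model with the same $n$, not of type II. Assume that $e=e_1$, that $x\in e_2+\mathfrak n_{\ge0}$, and that the other generators lie in $\mathfrak n_{\ge0}$. Then its germ is $M(\mathfrak n)$.*

*Proof.* Taking leading terms of brackets of $e$ and $x$ gives $\mathfrak g+\mathfrak n_{\ge0}=\mathfrak n$. No nonzero element of $\langle s,e\rangle$ stabilizes $L$, so $\langle s,e\rangle$ is a complement of the isotropy in $\mathbb Re_1+\mathfrak n_{\ge0}$. Hence $\mathfrak g$ is transitive on $M(\mathfrak n)$. The subalgebra $\mathfrak q$ of the model lies in the one induced from $\mathfrak n$, and both have codimension $n$ in $\mathfrak g^{\mathbb C}$. ∎

In particular, let a graded model be given, and let $\mathfrak u$ be the subalgebra generated by $e,x$. Then its germ is $M(\mathfrak d\ltimes\mathfrak u)$, whatever the value of $a$.

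## 4. Some examples

**(1), (2).** Let $\varphi\in\mathrm{End}(V)$, $V=\mathbb R^n$, have the cyclic vector $e$. Put $s=\mathrm{id}$ and $x=\varphi$. Then $\langle s,x\rangle\ltimes V$ is a model of type I$_0$. For the affine action on $V^{\mathbb C}$, the algebra $\mathfrak q$ is the isotropy algebra of $ie$. The germ is therefore the tube over $\{re^{t\varphi}e\}$.

We use the following from [FK, §§6, 7]. If the eigenvalues of $\varphi$ are in arithmetic progression, the germ is (1), and its symmetry algebra is $\mathfrak{gl}_2\ltimes S^{n-1}$. Otherwise the model is complete, and two such germs are equivalent exactly under the changes of $\varphi$ stated in (2).

**(3).** Take $\varphi$ nilpotent, and let $s$ act by $j+1$ on $\varphi^je$. With $x=\varphi$, regard $\langle s,x\rangle\ltimes V$ as a model of type II. Let $V$ act on $V^{\mathbb C}$ by translations, $s$ linearly, and $x$ by the affine field $z\mapsto\varphi z-ie$. Again $\mathfrak q$ is the isotropy algebra of $ie$. The orbit is $V+i\{c(t)+rc'(t)\}$, where $c(t)=\int_0^te^{-\tau\varphi}e\,d\tau$. This is the tube (3).

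The models (1)–(3) are filiform, since $\mathfrak H^j=\langle s,x,e,\varphi e,\dots,\varphi^je\rangle$.

**(4).** Let $\mathfrak u$ be one of the following graded nilpotent Lie algebras generated by $S^m$, $m\ge1$:

- (a) $S^m$ itself;
- (b) for odd $m$, the Heisenberg algebra of the invariant symplectic form on $S^m$;
- (c) for $m=1$, the free 3-step nilpotent algebra.

Let $\mathfrak{gl}_2=\langle e,h,f_0\rangle\oplus\mathbb Rc$ act on $\mathfrak u$, where $(e,h,f_0)$ is an $\mathfrak{sl}_2$-triple and $c$ acts on $S^m$ by $-1-m/2$. Let $w\in S^m$ be a highest weight vector. Put
$$s=c+h/2,\qquad x=f_0+w.$$
Then $[e,x]=h$ and $[h,x]+2x=(m+2)w$. So $\mathfrak{gl}_2\ltimes\mathfrak u$ is a model of type III, with $n=\dim\mathfrak u+2$.

The weights of $s$ on $\mathfrak u$ are $-1,-2,\dots,2-n$, each occurring once. For $j\ge2$ the space $\mathfrak H^j$ lies in the sum of the weight spaces of weight $\ge1-j$, which has dimension $j+3$. So the model is filiform.

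The germ (4a) has a simple realization. Let $Z$ be the $n$-dimensional complex manifold of quotients $A/\ell$, where $A$ is a binary form of degree $n-2$ in $\xi,\eta$ and $\ell$ is a linear form not dividing $A$. Let $e,f_0$ act as $\xi\partial_\eta,\eta\partial_\xi$, let $c$ act as the scalar above, and let $S^{n-3}$ act by adding forms of degree $n-3$. The complexified action is transitive. For $w=-(n-2)\xi^{n-3}$, the isotropy algebra of $\xi^{n-2}/\eta$ is $\mathfrak r$. Hence (4a) is the germ of
$$\Big\{\frac{\alpha^{n-2}}{\beta+i\alpha}+P\ :\ \alpha,\beta\text{ independent real linear forms},\ P\text{ a real form of degree }n-3\Big\}\subset Z.$$

**(5).** Let $\mathfrak g$ be $\mathfrak{sl}(3,\mathbb R)$, $\mathfrak{su}(1,2)$, $\mathfrak{sp}(4,\mathbb R)$ or $\mathfrak g_2$. Under a principal triple $(x,h,f)$ it decomposes as $\mathfrak{sl}_2\oplus S^k$, with $k=4,4,6,10$ respectively. Let $e\in S^k$ be a lowest weight vector and put $s=-h/k$. Then $[e,[e,x]]$ has $h$-weight $2-2k<-k$, so it vanishes. We obtain a model of type V$_k$ with $n=k+1$.

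*Every model of type V$_k$ with $\mathfrak g=\mathfrak{sl}_2\oplus S^k$ is filiform.* Indeed, $e$ and $[x,e]$ have negative $h$-weight. By induction, $\mathfrak H^j\subset\mathfrak{sl}_2+\langle(\mathrm{ad}\,x)^le:l\le j\rangle$.

**(6).** Let $e_1,e_2$ be simple root vectors of $\mathfrak g_2$, with $e_1$ long. Giving both degree $-1$ makes $\mathfrak g_2$ admissible. Put $\mathcal G=M(\mathfrak g_2)$.

**(7).** Let $\mathfrak g=\mathbb R\delta\oplus(\mathfrak g_2)_-$, $s=\delta$, $e=e_1$ and
$$\mathfrak r=\langle\delta,\ e_2+\gamma e_1\rangle,\qquad\gamma\in\mathbb C^*/\mathbb R^*.$$
This is a model of type I$_1$ if $\gamma$ is real, and of type II otherwise.

**(8).** Let $\chi=t^4+pt^2+q$ and $V=\mathbb R[t]/(\chi)$. Let $\omega(P,Q)$ be the coefficient of $t^3$ in the remainder of $P(-t)Q(t)$ modulo $\chi$. This is a symplectic form. Let $s,x$ act on $V$ as multiplication by $1,t$, and on the centre of $\mathfrak{heis}(V,\omega)$ by $2,0$. With $e=1\in V$, the algebra $\langle s,x\rangle\ltimes\mathfrak{heis}(V,\omega)$ is a model of type I$_0$. The family (8) consists of these models with
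$$100q\ne9p^2,\qquad(p,q)\sim(\mu^2p,\mu^4q)\quad(\mu\in\mathbb R^*).$$

In (6)–(8) the flag $H^j$ has ranks $4,5,7$.

# PART 2: The classification

## 5. Passing to a real line

Let $(\mathfrak g,\mathfrak q)$ be an effective CR-algebra of a germ in $\mathcal C_n$. The kernel of $\mathfrak F\to\mathfrak{pgl}(D)$ stabilizes $L$, so it lies in $\mathfrak g_o$ and has codimension at least 2 in $\mathfrak F$. The image is therefore $\mathfrak{pgl}(D)$ or a Borel subalgebra.

Let $P$ be the simply connected group with Lie algebra $\mathfrak F^{\mathbb C}$. It acts on $\mathfrak g^{\mathbb C}$ by automorphisms, and on the Riemann sphere $\mathbb P(D^{\mathbb C})$. The orbit $\Omega=P\cdot L$ is the whole sphere or the complement of one real point. In both cases it is simply connected. So the stabilizer of $L$ is connected. Its Lie algebra is $\mathfrak k\subset\mathfrak q$, and hence it preserves $\mathfrak q$. We may therefore define
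$$\mathfrak q(uL)=u\,\mathfrak q\qquad(u\in P).$$
For a model we have $\mathfrak r=\mathfrak q(\mathbb Cx)$.

The real subgroup of $P$ with Lie algebra $\mathfrak F$ preserves $\mathfrak g$. It is transitive on each of the two half-planes of non-real points, and on the set of real points of $\Omega$.

Fix a real point $L_0\in\Omega$ and put $\mathfrak r=\mathfrak q(L_0)$.

**5.1 Lemma.** *Let $e\in\mathfrak F$ be such that $\rho(e)$ is nilpotent and $\rho(e)L_0\ne0$. After replacing $e$ by $-e$ if necessary, $(\mathfrak g,\mathfrak q)$ is isomorphic to $(\mathfrak g,\exp(i\,\mathrm{ad}\,e)\mathfrak r)$.*

*Proof.* The points $\exp(\pm i\rho(e))L_0$ lie in opposite half-planes. An element of the real subgroup moves $L$ to one of them. ∎

Let $\mathfrak b\subset\mathfrak F$ be the stabilizer of $L_0$, and let $W\subset\mathfrak H$ be the preimage of the real line underlying $L_0$. Then
$$\mathfrak b\ne0,\qquad\dim W/\mathfrak b=2,\qquad\mathfrak r\cap\mathfrak F^{\mathbb C}=\mathfrak b^{\mathbb C},\qquad\mathfrak r+\mathfrak F^{\mathbb C}=W^{\mathbb C}.$$
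Define the Weisfeiler filtration by $\mathfrak g^0=\mathfrak b$, $\mathfrak g^{-1}=W$ and
$$\mathfrak g^{-j-1}=\mathfrak g^{-j}+[W,\mathfrak g^{-j}]\quad(j\ge1),\qquad\mathfrak g^{j+1}=\{v\in\mathfrak g^j:[v,W]\subset\mathfrak g^j\}\quad(j\ge0).$$

Since $\mathfrak F$ does not preserve $L_0$, we have $\mathfrak g^{-2}=\mathfrak H$. So $W$ generates $\mathfrak g$. The intersection of all $\mathfrak g^j$ is then an ideal contained in $\mathfrak F$. It acts trivially on $D$, hence lies in $\mathfrak g_o$, and so is zero. Let $\mathfrak n$ be the associated graded algebra.

**5.2 Lemma.** *The algebra $\mathfrak n$ is admissible, with $e_1$ spanning $\mathfrak F/\mathfrak b$. If $\sigma\mathfrak r=\mathfrak r$, we may take $e_2$ to span $\mathfrak r/\mathfrak b^{\mathbb C}$. If $\sigma\mathfrak r\ne\mathfrak r$, then $\mathfrak n_0=\mathbb R\delta$.*

*Proof.* We have $\dim\mathfrak g/\mathfrak b=n+1$. The inclusion $[\mathfrak F,\mathfrak H]\subset\mathfrak H$ gives $[e_1,[e_1,e_2]]=0$. The second condition of admissibility holds by construction, and with $\mathfrak b\neq0$ it implies $\mathfrak n_0\ne0$.

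The algebra $\mathfrak b$ preserves the images of $\mathfrak F^{\mathbb C}$, $\mathfrak r$ and $\sigma\mathfrak r$ in $(W/\mathfrak b)^{\mathbb C}$. These are two distinct real lines if $\mathfrak r$ is real. Otherwise they are three distinct lines, and $\mathfrak b$ acts by scalars. ∎

## 6. The graded algebra has small positive part

Let $\mathfrak n$ be admissible, and write $E_j=\mathrm{ad}\,e_j$. Let $k$ be maximal with $E_2^ke_1\ne0$. The Jacobi identity gives $E_1E_2^2e_1=0$. So $k\le2$ would imply $\dim\mathfrak n_-\le4$. Hence $k\ge3$. Put
$$h_1=(2,-1),\qquad h_2=(-k,2).$$
We denote by $f_j$ the element of $\mathfrak n_1$, if it exists, with $[e_j,f_j]=h_j$ and $[e_l,f_j]=0$ for $l\ne j$. Then $(e_j,h_j,f_j)$ is an $\mathfrak{sl}_2$-triple.

**6.1 Main Lemma.** *One of the following holds:*

- *(i) $\mathfrak n_{>0}=0$;*
- *(ii) $\mathfrak n_{>0}=\mathbb Rf_j$ for $j=1$ or $j=2$;*
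- *(iii) $\mathfrak n=\mathfrak g_2$, graded as in Example (6).*

*Proof.* Let $\phi\in\mathfrak n_1$ and put $t_j=[e_j,\phi]\in\mathfrak d$. For $l\neq j$ we have
$$[E_je_l,\phi]=\alpha_l(t_j)e_l-\alpha_j(t_l)e_j.$$
By induction, for $m\ge2$,
$$[E_j^me_l,\phi]=\Big(m\,\alpha_l(t_j)+\tbinom m2\alpha_j(t_j)\Big)E_j^{m-1}e_l .$$
Apply this to $E_1^2e_2=0$ and to $E_2^{k+1}e_1=0$. It follows that $t_j=c_jh_j$ for some $c_j\in\mathbb R$. The map $\phi\mapsto(c_1,c_2)$ is injective.

*Case 1: some $\phi$ has $c_1c_2\ne0$.* Then $h_1,h_2\in\mathfrak n_0$, and $[h_1,\phi]$ has coordinates $(-2c_1,c_2)$. So $\mathfrak n_1=\langle f_1,f_2\rangle$.

If necessary, adjoin $\delta$ as the derivation acting by $-j$ on $\mathfrak n_j$. Then all of $\mathfrak d$ acts diagonalizably. By $\mathfrak{sl}_2$-theory, the reflections $r_j\lambda=\lambda-\lambda(h_j)\alpha_j$ permute the finite set of weights, and this set spans $\mathfrak d^*$. Thus $r_1r_2\ne\mathrm{id}$ has finite order. Its determinant is 1 and its trace is $k-2$. Therefore $k=3$.

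The two triples now generate a copy of $\mathfrak g_2$, which contains $\mathfrak n_{\le1}$. The element $\delta\in\mathfrak g_2$ has trace zero on the module $\mathfrak n/\mathfrak g_2$, but all its eigenvalues there are negative. So this module is zero, and (iii) holds.

*Case 2: no such $\phi$ exists.* If $\mathfrak n_1=0$, then (i) holds. Otherwise $\mathfrak n_1=\mathbb Rf_j$, and it suffices to show that $\mathfrak n_2=0$.

Suppose that $\psi\in\mathfrak n_2$ is an eigenvector of $h_j$. Since $\alpha_1(h_j)\ne\alpha_2(h_j)$, exactly one $E_l\psi$ is nonzero. We may assume $E_l\psi=f_j$. There are three possibilities.

- If $l=j$, then $\psi$ has weight $-4$, while $E_j^4\psi=E_j^3f_j=0$. This contradicts $\mathfrak{sl}_2$-theory.
- If $j=1$ and $l=2$, then $\psi$ has weight $-1$, while $E_1\psi=0$. This is again impossible.
- If $j=2$ and $l=1$, then $0=(E_1^2E_2-2E_1E_2E_1+E_2E_1^2)\psi=-2[e_1,h_2]=-2ke_1$, which is false.

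So (ii) holds. ∎

## 7. Reduction to the five types

*Proof of Theorem II.* Apply Sections 5 and 6 to $\mathfrak g=\mathfrak{hol}(M,o)$. Whenever an element $e$ is chosen below, its sign is fixed by Lemma 5.1.

**Existence.** There are three cases.

*Case A: $\mathfrak n_0=\mathfrak d$.* Then $\mathfrak r$ is real. A lift of $\delta$ to $\mathfrak b$ acts on the spaces $\mathfrak n_j$ by distinct scalars. Its eigenspaces therefore identify $\mathfrak g$ with $\mathfrak n$. The subalgebras $\mathfrak F$ and $\mathfrak r$ contain this lift, so they are graded. By Lemma 5.1 the germ is $M(\mathfrak n)$. By Lemma 3.2 it is the germ of the graded model with $s=(1,0)$, $e=e_1$, $x=e_2$.

*Case B: $\dim\mathfrak n_0=1$ and $\mathfrak n_1=0$.* Then $\mathfrak F$ is 2-dimensional and maps isomorphically onto a Borel subalgebra of $\mathfrak{pgl}(D)$. The point $L_0$ is not its fixed point. Hence $\mathfrak F=\langle s,e\rangle$ with $\mathfrak b=\mathbb Rs$ and $[s,e]=e$.

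Suppose first that $\mathfrak r$ is not real. Then $\mathfrak r=\langle s,x+ie\rangle$ for some $x\in W$. By Lemma 5.2, $s$ acts as the identity on $W/\mathfrak b$. Adding a multiple of $s$ to $x$, we get $[s,x]=x$.

Suppose next that $\mathfrak r$ is real, say $\mathfrak r=\langle s,x\rangle$ with $x$ real and $[s,x]=ax+\beta s$. If $a\ne0$, we remove $\beta$ in the same way. If $a=0$, then $\beta=0$, because $\mathrm{ad}\,s$ is not nilpotent.

In both situations $s,e,x$ span $W$ and so generate $\mathfrak g$. Since $\rho(e)^2=0$, the element $[e,[e,x]]$ lies in $\mathfrak F$. It has $s$-weight $a+2$. If it vanishes, we have type I or II. If not, then either $a=-1$ and it is a multiple of $e$, or $a=-2$ and it is a multiple of $s$.

The first alternative gives type III after rescaling $x$. The second is impossible. Indeed, the Killing form $B$ satisfies
$$B(s,[e,[e,x]])=B(e,[e,x])=0,$$
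whereas $B(s,s)>0$, because $\mathfrak g$ is generated by real eigenvectors of $\mathrm{ad}\,s$.

*Case C: $\mathfrak n_0=\mathbb Rh_j$ and $\mathfrak n_{>0}=\mathbb Rf_j$.* Then $\mathfrak r$ is real. Put $\mathfrak p_1=\mathfrak F$ and $\mathfrak p_2=\mathfrak r\cap\mathfrak g$. We have $\mathfrak b=\langle h,f\rangle$, where $h,f$ lift $h_j,f_j$.

The eigenvalues of $h$ on $\mathfrak p_j$ are $2,0,-2$. The eigenvector lifting $e_j$ therefore forms an $\mathfrak{sl}_2$-triple with $h$ and $f$. In particular $\mathrm{ad}\,h$ is diagonalizable on $\mathfrak g$. So we can lift both $e_1$ and $e_2$ to eigenvectors $e\in\mathfrak p_1$ and $x\in\mathfrak p_2$.

Let $j=1$. Then $[f,x]\in\mathfrak p_2$ has weight $-3$, and $[e,[e,x]]\in\mathfrak p_1$ has weight $3$. These weights do not occur, so both brackets vanish. With $s=h/2$ we have type IV.

Let $j=2$. The weights on $\mathfrak p_1$ are $0,-2,-k$. The elements $[f,e]$ and $[e,[e,x]]$ of $\mathfrak p_1$ have weights $-k-2$ and $2-2k$. They vanish because $k\ge3$. With $s=-h/k$ we have type V$_k$.

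By Lemma 6.1 these cases are exhaustive. That lemma also gives $\dim\mathfrak g\le n+4$ unless $\mathfrak n=\mathfrak g_2$. In the latter event Case A shows that the germ is $\mathcal G$.

**Uniqueness.** A germ with a complete model has $\dim\mathfrak n_0=1$. A germ with a graded model has $\mathfrak d\ltimes\mathfrak u\subset\mathfrak{hol}(M,o)$, and hence $\mathfrak n_0=\mathfrak d$. So no germ has models of both kinds.

Given a graded model, take $L_0=\mathbb Cx$ and use its own element $\delta$ as the lift in Case A. This identifies $(\mathfrak u,\mathbb Re,\mathbb Rx)$ with $(\mathfrak n_-,\mathbb Re_1,\mathbb Re_2)$. The latter triple depends only on the germ, because all real points of $\Omega$ are conjugate under the real subgroup. Rescalings of $e$ and $x$ extend to automorphisms of $\mathfrak u$. So the graded model of type I$_0$ is unique.

Two complete models of one germ have isomorphic CR-algebras, which we identify. After an automorphism from $\exp(\mathrm{ad}\,\mathfrak g_o)$ we may assume $\langle s',e'\rangle=\langle s,e\rangle$:

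- In types I–III both spaces equal $\mathfrak F$.
- In type IV, $\mathfrak g_o\cong\mathfrak{so}(2)$, and its group is transitive on the Borel subalgebras of $\mathfrak F\cong\mathfrak{sl}_2$.
- In type V, $[\mathfrak F,\mathfrak F]=\langle e,f\rangle$ and $\mathfrak g_o=\mathbb Rf$. So $s'\in s+\langle e,f\rangle$, and we can remove the $f$-component. Then $e'\in\mathbb Re$, since $2/k\ne1$.

Now $s'=s+\tau e$ and $e'=\lambda e$ with $\tau,\lambda$ real. The element $s'-ie'$ lies in $\mathfrak q\cap\langle s,e\rangle^{\mathbb C}=\mathbb C(s-ie)$. Hence $s'=s$ and $e'=e$, and therefore $\mathfrak r'=\mathfrak r$. ∎

**7.1 Proposition.** *Models of type II are complete. An incomplete model of a germ $(M,o)\ne\mathcal G$ is similar to one of the following:*

- *(a) the subalgebra generated by $s,e,x$ in a complete model of $(M,o)$ of type IV or V;*
- *(b) a model inside $\mathfrak n=\mathfrak{hol}(M,o)$ as in Lemma 3.2, with $s=(1,a)$ and one of*
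$$x=e_2;\qquad a=0,\ x\in e_2+\mathfrak d+\mathbb Rf_2;\qquad a=-1,\ x=e_2+f_1.$$

*Terms $f_j$ that do not exist in $\mathfrak n$ are omitted.*

*Proof.* Let the model be incomplete. Apply Section 5 to $\mathfrak{hol}(M,o)$ with $L_0=\mathbb Cx$, and mark the resulting subalgebras by hats. Then $\dim\hat{\mathfrak b}\ge2$, so $\hat{\mathfrak r}$ is real by Lemmas 5.2 and 6.1. It contains $\mathfrak r$ but not $e$. This excludes type II.

Now let the germ be different from $\mathcal G$. We are in Case A or C, and $s=s_0+\beta f_j$ with $s_0$ in the chosen lift of $\mathfrak n_0$. Conjugation by $\exp(\mathbb R\,\mathrm{ad}f_j)$ removes $\beta$, unless $j=2$ and $a=0$. In that event $[s,x]=0$ already forces $\beta=0$.

The nonzero weight of $s$ on $\hat{\mathfrak b}$, if there is one, is $-1$ for $j=1$ and $-a$ for $j=2$. The elements $e\in\hat{\mathfrak F}$ and $x\in\hat{\mathfrak r}$ have weights $1$ and $a$. After rescaling, this leaves (a), (b), and the further possibility $a=-1$, $x=e_2$, $e=e_1+\beta f_2$. In the last case
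$$[e,[e,x]]=-2k\beta e_1-2\beta^2f_2,$$
which is a multiple of $e$ only if $\beta=0$. ∎

**7.2 Remark.** The principal $\mathfrak{sl}_2$ is a maximal subalgebra of $\mathfrak{sp}(2m,\mathbb R)$, $m\ge2$, and of split $E_8$ [Dy]. So the construction in (5) makes these algebras into models of type V. They are complete, because in cases (i) and (ii) of Lemma 6.1 the algebra $\mathfrak n$ has a solvable subalgebra of codimension at most 1. In particular, split $E_8$ is the full symmetry algebra of a 247-dimensional germ of CR-dimension 2. By Ado's theorem, every finite-dimensional real Lie algebra embeds in a complete model.

## 8. The filiform case

For a model put $y=[e,x]$ and $z=[x,y]$. Then
$$\mathfrak H^2=\mathfrak H\oplus\mathbb Rz,\qquad\mathfrak H^3=\mathfrak H^2+\langle[x,z],[y,z]\rangle.\tag{8.1}$$
In particular every germ in $\mathcal C_4$ is filiform. The next two lemmas hold for all models of the stated types.

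**8.1 Lemma.** *In types I and II, the algebra $\mathfrak g^{\mathbb C}$ has no quotient $\mathfrak{sl}(2,\mathbb C)$.*

*Proof.* In such a quotient $e\ne0$, since $s,x$ span a solvable algebra. The kernel of $(\mathrm{ad}\,e)^2$ is then the Borel subalgebra $\langle s,e\rangle$. It contains all the generators, a contradiction. ∎

**8.2 Lemma.** *In type III we have $\mathfrak g=\mathfrak{gl}_2\ltimes\mathfrak u$, where $\mathfrak{gl}_2=\langle e,y,f_0\rangle\oplus\mathbb Rc$ and $c=s-y/2$. Moreover $x=f_0+\sum_mw_m$, where each $w_m$ is zero or is a highest weight vector of a module $S^m$ on which $c=-1-m/2$. These modules generate the nilpotent ideal $\mathfrak u\ne0$.*

*Proof.* By Morozov's lemma there is a triple $(e,y,f_0)$. The element $c$ commutes with $e$ and $y$, hence also with $f_0$. So $x-f_0$ has $s$-weight $-1$ and commutes with $e$. Decompose it into eigenvectors $w_m$ of $\mathrm{ad}\,y$. They are not all zero, since $\dim\mathfrak g\ge6$. All weights of $c$ on $\mathfrak u$ are negative. So $\mathfrak u$ is nilpotent and meets $\mathfrak{gl}_2$ trivially. ∎

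Now let the model be filiform, and put $v_j=(\mathrm{ad}\,x)^je$. The algebra $\mathfrak F$ preserves each $\mathfrak H^j$, and $\mathrm{ad}\,e$ is nilpotent. Hence $[e,\mathfrak H^j]\subset\mathfrak H^{j-1}$ for $j\ge2$. Since $y=[e,x]$, it follows that $[y,\mathfrak H^j]\subset\mathfrak H^j$ for $j\ge2$. Therefore
$$\mathfrak H^j=\mathfrak F\oplus\langle x,v_1,\dots,v_j\rangle\quad(1\le j\le n-1),\qquad\mathfrak H^{n-1}=\mathfrak g.\tag{8.2}$$

**Type I$_0$.** The $v_j$ span the weight space of $s$ for the weight 1. It is an abelian ideal, since the only other weight is 0. So the germ is (1) or (2).

**Types I$_a$ with $a\ne0$, and II.** We first show that $\mathfrak g$ is solvable. Let $\mathfrak s$ be a simple quotient of $\mathfrak g^{\mathbb C}$. By (8.2), $\mathfrak s=\langle s,e\rangle+[x,\mathfrak s]$. So the nilpotent element $x$ has a centralizer of dimension at most 2 in $\mathfrak s$, and it is principal.

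Let $h\in[x,\mathfrak s]$ satisfy $[h,x]=2x$. Then $s-ah/2$ centralizes $x$, and hence $s\in[x,\mathfrak s]$. The centralizer therefore has dimension 1, and $\mathfrak s=\mathfrak{sl}(2,\mathbb C)$. This contradicts Lemma 8.1.

Thus $\mathfrak u=[\mathfrak g,\mathfrak g]=\langle x,v_0,\dots,v_{n-1}\rangle$ is nilpotent of dimension $n+1$. Let $\mathfrak u=C^1\supset C^2\supset\cdots$ be its lower central series. We have $v_j\in C^{j+1}$, and counting dimensions gives $C^m=\langle v_{m-1},\dots,v_{n-1}\rangle$ for $m\ge2$. So $v_n=0$, and for $j<l$
$$[v_j,v_l]\in C^{j+l+2}\cap\mathfrak H^{j+l}=0.$$
In type II this is the model (3). In type I the model is graded. By Lemma 3.2 we may then change $a$ to 0, and the germ is (1).

**Type III.** Use Lemma 8.2, and put $w'=[y,x]+2x=\sum(m+2)w_m$. Then $\mathfrak H^2=\langle s,e,y,x,w'\rangle$. The element $[y,w']\in\mathfrak H^2$ has $s$-weight $-1$ and commutes with $e$. So it is a multiple of $w'$, and only one $w_m$ is nonzero. We have $m\ge1$, since $\dim\mathfrak u\ge2$.

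The element $c$ grades $\mathfrak u=\mathfrak u_1\oplus\mathfrak u_2\oplus\cdots$, with $\mathfrak u_1=S^m$. By (8.2) the weights of $s$ on $\mathfrak u$ are simple. Those on $\mathfrak u_1$ are $-1,\dots,-m-1$.

On $\mathfrak u_2$ we have $c=-m-2$, and the weights of $y$ are even. A nontrivial summand of $\mathfrak u_2$ would repeat the $s$-weight $-m-1$. So either $\mathfrak u_2=0$, or $m$ is odd and $\mathfrak u_2$ is a line, with bracket given by the invariant symplectic form $\omega$.

Suppose that $\mathfrak u_3\ne0$. Then bracketing with a generator of $\mathfrak u_2$ is injective on $\mathfrak u_1$. The Jacobi identity gives
$$\omega(\xi,\eta)\zeta+\omega(\eta,\zeta)\xi+\omega(\zeta,\xi)\eta=0\qquad(\xi,\eta,\zeta\in S^m),$$
which forces $m=1$. Then $\mathfrak u_3$ has $s$-weights $-4,-5$. The space $\mathfrak u_4$ is a quotient of the degree 4 part $S^2$ of the free Lie algebra. If nonzero, it would repeat the weight $-5$. So $\mathfrak u_4=0$. We have obtained exactly the models (4).

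**Type IV.** Here $\mathrm{ad}f$ is also nilpotent, and $x=[f,y]$. The argument before (8.2) gives $[x,\mathfrak H^2]\subset\mathfrak H^2$ as well. Then $\mathfrak H^2=\mathfrak g$ and $n=3$, which is excluded.

**Type V$_k$.** The element $e$ is a lowest weight vector of weight $-k$ for $\mathfrak{sl}_2=\langle x,s,f\rangle$. By (8.2), $\mathfrak g=\mathfrak{sl}_2\oplus S^k$. The radical is $S^k$ or $0$. In the first case $S^k$ is abelian. The transitive subalgebra $\langle s,x\rangle\ltimes S^k$ is then a graded model, and the germ is (1).

In the second case $\mathfrak g$ is semisimple of dimension at least 7, and the centralizer of $x$ has dimension 2. So $\mathfrak g^{\mathbb C}$ is of type $A_2$, $B_2$ or $G_2$, and $x$ is principal.

Write the split form as $\mathfrak{sl}_2\oplus S^k$. Any real form containing the same $\mathfrak{sl}_2$ is $\mathfrak{sl}_2\oplus\lambda S^k$ with $\lambda\in\mathbb C^*$. The $\mathfrak{sl}_2$-component of $[S^k,S^k]$ is nonzero, so $\lambda^2$ is real. For $B_2$ and $G_2$ the $S^k$-component is nonzero too, since these algebras have no involution with a 3-dimensional fixed algebra. Then $\lambda$ is real. For $A_2$ the value $\lambda=i$ gives $\mathfrak{su}(1,2)$.

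The vector $e$ is unique up to a real factor. This factor is absorbed by the grading automorphisms $x\mapsto\mu x$, $e\mapsto\mu^{-k/2}e$, together, for $A_2$, with the involution that is $-1$ on $S^4$. We have obtained exactly the models (5).

**8.3 Lemma.** *The models (2)–(5) are complete, and the germs (1)–(5) are pairwise inequivalent. No germ (4) is equivalent to a tube.*

*Proof.* Completeness of (2) was recalled in Section 4, and that of (3) is Proposition 7.1.

Suppose that a model (4) or (5) is incomplete. Its canonical model is then graded, or complete of dimension $n+3$. By the analysis above, $\mathfrak{hol}(M,o)$ is $\mathfrak{gl}_2\ltimes S^{n-1}$ or one of the simple algebras in (5). The latter have no subalgebra of codimension 1. A non-solvable subalgebra of $\mathfrak{gl}_2\ltimes S^{n-1}$ contains a Levi factor. So it has dimension $3$, $4$, $n+3$ or $n+4$, and it is simple only in dimension 3. This excludes both (4) and (5).

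Inequivalence now follows from Theorem II and the statement about (2) in Section 4.

Finally, a tube in $\mathbb C^n$ has an $n$-dimensional abelian algebra of symmetries. In $\mathfrak{gl}_2\ltimes\mathfrak u$ such a subalgebra would contain $\mathfrak u$ and have a 2-dimensional image in $\mathfrak{gl}_2$. This is impossible, since $\mathfrak{gl}_2$ acts faithfully on $\mathfrak u/[\mathfrak u,\mathfrak u]$. ∎

## 9. The final steps

Consider a non-filiform model with $n=5$. By (8.1), $\mathfrak g$ has a basis consisting of the generators together with
$$y,\qquad z,\qquad u=[x,z],\qquad v=[y,z].$$
In this section $e_j,h_j,f_j$ are the Chevalley generators of $\mathfrak g_2$.

**Type I$_0$.** The weight spaces of $s$ are $\langle s,x\rangle$, $V=\langle e,y,z,u\rangle$ and $\mathbb Rv$, with weights $0,1,2$. Adding a multiple of $s$ to $x$, we arrange that $x$ annihilates the last one. The bracket on $V$ is then a skew form $\omega$ invariant under $\varphi=\mathrm{ad}\,x|_V$, and $e$ is a cyclic vector.

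For a polynomial $R$ put $\ell(R)=\omega(e,R(\varphi)e)$. Then
$$\omega(P(\varphi)e,Q(\varphi)e)=\ell(P(-t)Q(t)).$$
The functional $\ell$ vanishes on even polynomials and on $t$, but not on $t^3$. Let $\chi$ be the characteristic polynomial of $\varphi$. The equations $\ell(\chi)=\ell(t^2\chi)=0$ show that $\chi=t^4+pt^2+q$. So the model is the one constructed in (8), for now without the restriction on $(p,q)$. A similarity can only rescale the normalized $x$, which gives the stated equivalence of parameters.

The pairs with $100q=9p^2$ are $(-10\tau,9\tau^2)$ with $\tau\in\mathbb R$. They are realized in $\mathfrak g_2$ by $s=(1,0)$, $e=e_1$, $x=e_2+\tau f_2$. By Lemma 3.2 their germ is $\mathcal G$.

**Types I$_a$ with $a\ne0$, and II.** Since $\dim\mathfrak g=7$, Lemma 8.1 shows that $\mathfrak g$ is solvable. So $\mathfrak u=[\mathfrak g,\mathfrak g]=\langle e,x,y,z,u,v\rangle$ is nilpotent. From $[e,y]=0$ we get $[e,z]=0$ and $[e,u]=v$. The fifth term of the lower central series is thus nonzero, and so it equals $\mathbb Rv$. Hence $[x,u]=\beta v$ for some $\beta$. Comparing weights, $\beta=0$ unless $a=1$.

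The elements $e$ and $x-\beta e$ satisfy the Serre relations of $G_2$. They therefore identify $\mathfrak u$ with $(\mathfrak g_2)_-$, so that $e=e_1$ and $x=e_2+\beta e_1$. In type I with $\beta=0$ the germ is $\mathcal G$. In all other cases the model is (7).

A similarity between two models (7) fixes $\delta$ and $e_1$. It also preserves $\mathbb Re_2$, because
$$(\mathrm{ad}(e_2+\beta e_1))^4e_1=\beta E_1E_2^3e_1\ne0\qquad(\beta\ne0).\tag{9.1}$$
So the similarity invariant is exactly $\gamma\in\mathbb C^*/\mathbb R^*$.

**Type III.** In Lemma 8.2 we have $\dim\mathfrak u=3$. If only one $w_m$ is nonzero, then $\mathfrak u$ is $S^2$ or $\mathfrak{heis}(S^1)$, and the model is filiform. So $x=f_0+w_0+w_1$ and $\mathfrak u=S^0\oplus S^1$. The weights of $c$ show that $\mathfrak u$ is abelian. There is thus only one such model.

In $\mathfrak g_2$ take $s=(1,-1)$, $e=e_1$ and $x=e_2+f_1$. These satisfy the relations of type III. Put $y_0=[e_1,e_2]$. The automorphism $\exp(\mathrm{ad}\,y_0)$ fixes $s$ and $e$, and it maps $x$ to
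$$f_1+\tfrac12[y_0,e_2]+\tfrac13[y_0,[y_0,e_2]].$$
The last two terms are highest weight vectors of an abelian subalgebra $S^0\oplus S^1$. So this is the model above, and its germ is $\mathcal G$ by Lemma 3.2.

**Type IV.** Put $X=\langle x,y\rangle$. For $\xi,\eta\in X$ write $\xi'=[z,\xi]$ and $[\xi,\eta]=\omega(\xi,\eta)z$. As a module over $\mathfrak F=\mathfrak{sl}(X)$,
$$\mathfrak g=\mathfrak F\oplus\mathbb Rz\oplus X\oplus X'.$$
The operator $\mathrm{ad}\,z$ commutes with $\mathfrak F$ and has trace zero. So its square on $X\oplus X'$ is a scalar $\kappa$.

Applying $\mathrm{ad}\,z$ to $[\xi,\eta]$ shows that $[\xi,\eta']$ is symmetric in $\xi,\eta$. By equivariance, there is a constant $\beta$ such that $[\xi,\eta']$ is the element
$$\zeta\mapsto\beta\big(\omega(\xi,\zeta)\eta+\omega(\eta,\zeta)\xi\big)$$
of $\mathfrak F$. Applying $\mathrm{ad}\,z$ again gives $[\xi',\eta']=-\kappa[\xi,\eta]$. The Jacobi identity for $x,y,x'$ gives $\kappa=3\beta$. So $\kappa$ determines the model. After rescaling $x$, only the sign of $\kappa$ matters.

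We realize each sign in $\mathfrak g_2$. Use the decomposition
$$\mathfrak g_2=\mathfrak{sl}(U)\oplus\mathfrak{sl}(U')\oplus(U\otimes S^3U'),$$
where $U,U'$ are planes and $\mathfrak{sl}(U)=\langle e_1,h_1,f_1\rangle$. Choose a lowest weight vector $u_-\in U$ and a weight basis $\ell_1,\ell_2$ of $U'$ with $e_2=u_-\otimes\ell_1^2\ell_2$. Then $u_-\otimes\ell_2^3$ has positive degree. Take
$$(e,2s,f)=(e_1,h_1,f_1),\qquad x=u_-\otimes\big(\ell_1^2\ell_2+\tfrac\tau3\ell_2^3\big).$$
These elements satisfy the relations of type IV. Taking leading terms shows that they generate an algebra of dimension at least 8. For $\tau=0$ the dimension is 8 and $\kappa=0$.

For $\tau\ne0$ the cubic is a multiple of $\ell_+^3-\ell_-^3$, where $\ell_\pm=\ell_1\pm\sqrt\tau\,\ell_2$. Let $\mathfrak t\subset\mathfrak{sl}(U')^{\mathbb C}$ be the Cartan subalgebra with eigenvectors $\ell_\pm$. The generators lie in the 8-dimensional long root subalgebra
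$$\mathfrak{sl}(U)^{\mathbb C}\oplus\mathfrak t\oplus\big(U^{\mathbb C}\otimes\langle\ell_+^3,\ell_-^3\rangle\big).$$
So they define a model with $n=5$, and the real element $z$ spans $\mathfrak t$. Its eigenvalues are real for $\tau>0$ and imaginary for $\tau<0$. Thus $\kappa$ has the sign of $\tau$. By Lemma 3.2, all three models have the germ $\mathcal G$.

**Type V$_k$.** The 8-dimensional algebra $\mathfrak g$ contains $\mathfrak{sl}_2\oplus S^k$. The inclusion is proper, as the model is not filiform. So $k=3$. Since $\Lambda^2S^3=S^4\oplus S^0$, the space $[S^3,S^3]$ is a trivial module complementary to $\mathfrak{sl}_2\oplus S^3$. It acts on $S^3$ by scalars, and these vanish because commutators have trace zero. Hence $\mathfrak g=\mathfrak{sl}_2\ltimes\mathfrak{heis}(S^3)$. This model is realized in $\mathfrak g_2$ by $e=e_1$, $x=e_2$, $f=f_2$, so its germ is $\mathcal G$.

**9.1 Lemma.** *The models (7) and (8) are complete.*

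*Proof.* Suppose that one of them is incomplete. By Proposition 7.1 it is of type I. Its canonical model is graded or of type IV or V, so by the above its germ is $\mathcal G$. Case A of Section 7, with $L_0=\mathbb Cx$, embeds the model in $\mathfrak n=\mathfrak g_2$ with
$$s\in(1,a)+\mathfrak n_{>0},\qquad e\in\mathbb Re_1+\mathfrak n_{\ge0},\qquad x\in\mathbb Re_2+\mathfrak n_{\ge0}.$$

In (7) we have $a=1$, and conjugation by $\exp(\mathfrak n_{>0})$ makes $s=\delta$. Then $e\in\mathbb Re_1$ and $x\in\mathbb Re_2$, so $(\mathrm{ad}\,x)^4e=0$. This contradicts (9.1).

In (8) we have $a=0$, and the semisimple part of $s$ is conjugate to $(1,0)$. Its centralizer is a copy of $\mathfrak{gl}_2$ containing $x$. Its eigenspace for the eigenvalue 1 is a module $S^3$, which must equal $V$. So the roots of $\chi$ are in arithmetic progression, that is, $100q=9p^2$. This was excluded. ∎

By the uniqueness in Theorem II, the germs (6)–(8) are pairwise inequivalent. Together with Section 8 this proves Theorem III. The Classification in dimension 6 follows from Theorem III, Lemma 8.3, the splitting in Section 2, and [FK, Theorems I and II].
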